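\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Pentadiagonal P-Matrix Complementarity\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear complementarity problem has a unique solution for every right-hand side exactly when its matrix is a P-matrix. No polynomial time algorithm is known for finding this solution. G\"artner and Sprecher gave one for tridiagonal and Hessenberg matrices and asked whether other fixed bandwidths are tractable. We settle the first open case by showing that the problem can be solved in deterministic polynomial time for all pentadiagonal P-matrices and, more generally, for all block tridiagonal P-matrices with blocks of order two. Our algorithm repeatedly finds a path in a coarse discretization of the problem and adapts the discretization by multiplicative reweighting. For every fixed bandwidth, a simpler variant runs in polynomial time if the P-property survives inverse polynomial relative changes of the entries. Finally, we give a quasi-polynomial algorithm that needs no such assumption and only requires the band to be bounded on one side.
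\end{abstract}

\end{frontmatter}

\section{Introduction}
The {\em linear complementarity problem} (LCP) asks for two nonnegative vectors that are related by a given affine map and have disjoint supports. It expresses the optimality conditions of linear and quadratic programs, and it also arises in game theory, contact mechanics and optimal stopping \cite{CPS}. The problem is uniquely solvable for every right-hand side if and only if its matrix is a {\em P-matrix}, that is, all principal minors are positive \cite{STW}.

The complexity of finding this unique solution is a long-standing open question. The problem cannot be NP-hard unless NP\,$=$\,coNP \cite{Megiddo}, and it belongs to the class UEOPL \cite{FGMS}, but no polynomial time algorithm is known. Interior point methods solve it in time polynomial in the input length and the {\em handicap} of the matrix \cite{KMNY}. E.-Nagy and V\'egh \cite{NV} replaced the handicap by its best value under row scalings, and Ma, V\'egh and Vladu \cite{MVV} improved the dependence from linear to square root. Both parameters can be exponentially large. Simple stochastic games, which reduce to the problem \cite{GR}, were recently shown to be solvable in polynomial time \cite{OpenAI,Fearnley}. That algorithm relies on contraction in the maximum norm, a structure which is not known to be available for general P-matrices.

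It is natural to restrict the zero pattern of the matrix. {\em Band matrices} appear whenever the variables are arranged along a line and interact only locally. For example, discretized obstacle problems of second and fourth order in one dimension lead to tridiagonal and pentadiagonal matrices, respectively.

G\"artner and Sprecher \cite{GS} proved that the P-matrix LCP is solvable in polynomial time for {\em tridiagonal} and {\em Hessenberg} matrices. They explain why their method stops there, and leave open whether a polynomial time algorithm exists for fixed bandwidth or fixed right bandwidth. The difficulty is already present at bandwidth five. In the tridiagonal case a zero entry of the solution splits the problem into independent parts, while in the {\em pentadiagonal} case the two sides of an isolated zero still interact.

In this paper we show that the pentadiagonal P-matrix LCP can be solved exactly in {\em polynomial time}. No symmetry, sign pattern or conditioning is assumed. Our proof formulates a coarse version of the problem as a {\em path problem} in a layered graph. We construct polynomially many linear forms with the following property: every path either yields the solution, or it selects an interval for each form so that at least one interval contains the value of its form at the solution. We do not learn which one, but this information suffices to drive a reweighting scheme. For wider bands we obtain two weaker results: a polynomial algorithm under a robustness assumption, and an unconditional {\em quasi-polynomial} algorithm. We do not resolve whether all fixed bandwidths admit polynomial time.

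Several of our tools have earlier sources. Doubling the weights of a light set is the technique of Clarkson \cite{Clarkson}, and multiplicative weights on guesses about a hidden vector are also used in \cite{OpenAI,Fearnley}. Dynamic programming over discretized values is a standard way to obtain approximate solutions, see, e.g., \cite{KLS}. Our main new ingredient is the family of linear forms which makes this combination exact.

\section{Definitions and Preliminaries}
In this section we collect the properties of P-matrices that we need, state the problem, and describe a search game on which our two polynomial time algorithms are based.

\subsection{P-Matrices}
Let $M$ be a real $n\times n$ matrix. For $S\subseteq\{1,\dots,n\}$ we write $M[S]$ for the principal submatrix on $S$, with $\det M[\emptyset]\triangleq 1$. Matrix $M$ is a {\em P-matrix} if $\det M[S]>0$ for all $S$. A pair of vectors $(x,s)$ is {\em complementary} if $x,s\ge 0$ and $x_is_i=0$ for all $i$. A {\em solution} of $\mathrm{LCP}(M,q)$ is a vector $x$ for which $(x,Mx+q)$ is complementary. Any two complementary pairs satisfy
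\begin{equation}
\label{opposite}
(x_i-x_i')(s_i-s_i')\,=\,-x_is_i'-x_i's_i\,\le\,0 \qquad\mbox{for all } i.
\end{equation}
We will use two classical facts about a P-matrix $M$.
\begin{enumerate}
\item[(P1)] If $\xi_i(M\xi)_i\le 0$ for all $i$, then $\xi=0$ \cite{FP}.
\item[(P2)] $\mathrm{LCP}(M,q)$ has exactly one solution for every $q$ \cite{STW}.
\end{enumerate}
Both also apply to the principal submatrices of $M$. Furthermore, if $\Delta$ is a diagonal matrix with entries $d_l$, multilinearity of the determinant gives
\begin{equation}
\label{expansion}
\det\,(M+\Delta)[S]\,=\sum_{X\subseteq S}\det M[X]\prod_{l\in S\setminus X}d_l .
\end{equation}
In particular, $M+\Delta$ is a P-matrix whenever $M$ is one and $\Delta\ge 0$.

\subsection{Banded Complementarity Problems}
We say that $M$ has {\em half-bandwidth} $t$, or {\em bandwidth} $2t+1$, if $M_{ij}=0$ whenever $|i-j|>t$. It has {\em right half-bandwidth} $t$ if $M_{ij}=0$ whenever $j>i+t$. Pentadiagonal matrices are those with half-bandwidth two.

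\begin{center}
\small
\begin{tabular}{|ll|}\hline
\multicolumn{2}{|l|}{\textsc{The Pentadiagonal P-LCP}\rule[4mm]{0pt}{0pt}}\\[1mm]
{\em Instance:} & A rational pentadiagonal P-matrix $M$ and a rational vector $q$.\\
{\em Task:} & Compute the solution of $\mathrm{LCP}(M,q)$.\\[1mm]\hline
\end{tabular}
\end{center}

The P-property is a promise, which we do not have to verify. Running times refer to the Turing model. After clearing denominators, we may assume that $M$ and $q$ are integral, and also that $n\ge2$. Let $L\ge n$ be the input length, let $K$ be the largest absolute value of an entry of $M$ or $q$, and put $U\triangleq n!\,K^n$. Then $U$ bounds all minors of the matrix $(M\;q)$, and $\log U$ is polynomial in $L$. We denote the solution by $\bar x$ and write $\bar s\triangleq M\bar x+q$. By Cramer's rule, applied on the support of $\bar x$, its entries have a common denominator at most $U$ and numerators at most $U$.

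Trying all supports solves the problem with $2^n$ linear systems. Note that the bounds for interior point methods are not polynomial in our case, either. The handicap is the least $\kappa\ge0$ such that $\sum_i\xi_i(M\xi)_i$ becomes nonnegative for every $\xi$ once its positive terms are multiplied by $1+4\kappa$. Consider the $3\times3$ P-matrix with $M_{ii}=\varepsilon>0$, $M_{i,i+1}=1$ (indices modulo three) and zeros elsewhere. If its rows are scaled by $d_1,d_2,d_3>0$, then $d_i\ge d_{i+1}$ for some $i$, and the vector $\xi=e_{i+1}-e_i/(2\varepsilon)$ shows that $1+4\kappa\ge 1/(4\varepsilon^2)$.

\subsection{Searching for Hidden Rational Numbers}
\label{game}
For a positive integer $H$, let $Q_H$ be the set of fractions $a/b$ with integers $|a|\le H$ and $1\le b\le H$. Distinct fractions with denominators at most $H$ differ by at least $1/H^2$. Hence, a shorter interval contains at most one of them, and continued fractions find it in polynomial time \cite[Chapter 6]{Schrijver}.

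Consider the following game. There are $N$ hidden numbers, $\theta_1,\dots,\theta_N\in Q_H$. In each round we choose, for every $j$, a finite nonempty set $T_j$ of rational {\em marks}. The open intervals which make up $\R\setminus T_j$ are the {\em gaps} of $T_j$. An opponent then names at most one gap for every $j$. The answer is {\em legal} if, for at least one $j$, a gap is named and contains $\theta_j$.

\begin{lemma}
\label{search}
We can choose the marks so that the opponent cannot give more than $6N\ln(4H^3+1)$ consecutive legal answers from the start of the game. Each $T_j$ consists of at most $4N$ numbers in $[-H,H]$ with denominators at most $2H^2$, and our moves take time polynomial in $N$ and $\log H$.
\end{lemma}

\begin{proof}
Let $G\triangleq\{-2H^3,\dots,2H^3\}$. The {\em bin} of $c\in G$ is the interval $[\,c/(2H^2),(c+1)/(2H^2)\,)$. The bins cover $Q_H$ and each contains at most one of its members. For every $j$ we keep a weight function $w_j$ on $G$, initially equal to one, and we denote its total by $W_j$.

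For $l=1,\dots,2N$, the $l$-th {\em quantile} of $w_j$ is the least $c$ for which $\sum_{c'\le c}w_j(c')\ge lW_j/(2N)$. An interval of $G$ which contains no quantile has weight at most $W_j/(2N)$. For each quantile we put into $T_j$ the left endpoint of its bin and, if there is one, the member of $Q_H$ in its bin.

When a gap of $T_j$ is named, we double $w_j(c)$ for every $c$ which is not a quantile and whose bin meets the gap. The elements whose bins meet the gap form an interval of $G$. Only the first of them can be a quantile, since otherwise the gap would contain the marked left endpoint of a bin. Therefore, the doubled elements form an interval without quantiles, and $W_j$ grows by a factor of at most $1+1/(2N)$.

Let $c_j$ be the element whose bin contains $\theta_j$. If $\theta_j$ lies in the named gap, then it is not a mark, so $c_j$ is not a quantile and $w_j(c_j)$ is doubled. Thus, after $r$ legal answers,
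\begin{equation}
2^r\,\le\,\prod_{j=1}^N w_j(c_j)\,\le\,\prod_{j=1}^N W_j\,\le\,|G|^N e^{r/2}.
\end{equation}
Since $\ln 2-1/2>1/6$, we have $r\le 6N\ln|G|$. At this point each $w_j$ is a step function with at most $2r+1$ steps and integer values at most $2^r$, hence the quantiles and the updates can be computed in polynomial time.
\end{proof}

\section{Complementarity as a Path Problem}
We are going to let each part of the system use its own copies of the neighboring variables, and require only that the copies agree coarsely. A choice of such copies can be found as a path in a layered graph, and it will supply the opponent's answer in the game of Section \ref{game}. We start with a simple formulation. It works for every fixed bandwidth but needs an assumption, which the refined formulation removes for pentadiagonal matrices.

\subsection{Simple Formulation}
\label{simple}
In this subsection $M$ has a fixed half-bandwidth $t$, and we make the following assumption.
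\begin{enumerate}
\item[(AR)] {\em Robustness Assumption}\,: We are given $\delta$, the reciprocal of a positive integer, such that every matrix $M'$ with $|M'_{ij}-M_{ij}|\le\delta\,|M_{ij}|$ for all $i,j$ is a P-matrix.
\end{enumerate}

The hidden numbers are $\bar x_1,\dots,\bar x_n\in Q_U$. Given the marks $T_j$, we cover $Q_U$ by closed intervals, which we call the {\em pieces} of variable $j$. First, every mark is a piece of length zero. Next, let $r_l\triangleq(1+\delta/4)^l/(2U^3)$. For every mark $\mu$ and every $l\ge0$ with $r_l\le 2U$, consider the two intervals $P=\mu\pm[r_l,r_{l+1}]$. Such an interval is a piece if its {\em enlargement}, the set of points within distance $|P|/\delta$ from $P$, contains no mark. Here, $|P|$ is the length of $P$.

To see that the pieces cover $Q_U$, take $\theta\in Q_U\setminus T_j$ and a nearest mark $\mu$. Their distance $r$ satisfies $r_0\le r\le 2U$, so $\theta$ lies in one of the above intervals $P$ around $\mu$, with $|P|\le\delta r/4$. The enlargement of $P$ is within distance $r/2$ from $\theta$, hence it contains no mark.

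The graph has a layer for each row $i$. A node of layer $i$ is a choice of pieces $P_j$ for the indices $j$ with $|j-i|\le t$, such that there are numbers $y_{ij}\in P_j$ for which the pair
\begin{equation}
x_i\triangleq y_{ii},\qquad s_i\triangleq q_i+\sum_{|j-i|\le t}M_{ij}\,y_{ij}
\end{equation}
is complementary. Nodes of consecutive layers are joined if they agree on their common indices. There are $O(n\delta^{-1}\log U)$ pieces per variable, and each candidate node is tested by two linear systems, so the graph can be built in time polynomial in $L$ and $1/\delta$. It has a path through all layers, because we can choose pieces containing the entries of $\bar x$.

Take any such path, together with its numbers $y_{ij}$. For each piece $P_j$ of positive length, name the gap which contains it. This gap also contains the enlargement of $P_j$. Suppose that the answer is not legal. Then
\begin{equation}
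|y_{ij}-x_j|\,\le\,|P_j|\,\le\,\delta\,|x_j-\bar x_j|
\end{equation}
for all $|i-j|\le t$, trivially so for pieces of length zero. We can therefore write $y_{ij}-\bar x_j=(1+\epsilon_{ij})(x_j-\bar x_j)$ with $|\epsilon_{ij}|\le\delta$. The band matrix with entries $M'_{ij}=(1+\epsilon_{ij})M_{ij}$ satisfies $M'(x-\bar x)=s-\bar s$, so (AR), (\ref{opposite}) and (P1) give $x=\bar x$. Hence, every round either finds the solution or produces a legal answer. Together with Lemma \ref{search}, this proves

\begin{theorem}
\label{robust}
For every fixed bandwidth, a P-matrix LCP satisfying {\em (AR)} can be solved in time polynomial in $L$ and $1/\delta$.
\end{theorem}

Every P-matrix satisfies (AR) for some $\delta$, but $\delta$ may be exponentially small, for instance, if a principal submatrix is nearly singular. The refined formulation does not try to make the disagreements small. Instead, it makes sure that they do not change the {\em signs} of certain linear forms.

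\subsection{Refined Formulation}
\label{refined}
Let $M$ be pentadiagonal. By appending an identity block to $M$ and zeros to $q$, if necessary, we may assume that $n=2m$ with $m\ge2$. We group the indices into {\em blocks} $J_k\triangleq\{2k-1,2k\}$ and write $x^k\in\R^2$ for the $k$-th block of a vector $x$. The equation $s=Mx+q$ becomes
\begin{equation}
\label{blocks}
s^k=A_kx^{k-1}+D_kx^k+C_kx^{k+1}+q^k,\qquad k=1,\dots,m,
\end{equation}
with $2\times2$ matrices $A_k$, $D_k$, $C_k$, where $A_1=C_m=0$. We will only use this block tridiagonal form.

A {\em relaxed solution} consists of vectors $a^k,x^k,f^k\in\R^2$ for $k=1,\dots,m$, with $f^m=0$, such that each pair $(x^k,s^k)$ is complementary, where now
\begin{equation}
\label{local}
s^k\triangleq A_ka^k+D_kx^k+f^k+q^k .
\end{equation}
Intuitively, $a^k$ is a copy of $x^{k-1}$ and $f^k$ is a copy of $C_kx^{k+1}$. Four numbers are exchanged between blocks $k$ and $k+1$. Their values as seen from the left, as seen from the right, and at the true solution are
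\begin{equation}
u^k\triangleq(x^k,f^k),\qquad v^k\triangleq(a^{k+1},C_kx^{k+1}),\qquad h^k\triangleq(\bar x^k,C_k\bar x^{k+1}).
\end{equation}
For $k=m$ we only define $u^m\triangleq(x^m,0)$ and $h^m\triangleq(\bar x^m,0)$.

For each $k<m$ we will construct a finite set $\Phi_k$ of linear forms on $\R^4$, called {\em tests}. Each test $\varphi\in\Phi_k$ has its own hidden number, $\varphi(h^k)$, and its own marks. Two points $u,v\in\R^4$ belong to the same {\em cell} of layer $k$ if, for every $\varphi\in\Phi_k$, the values $\varphi(u)$ and $\varphi(v)$ are the same mark or lie in the same gap. A relaxed solution is {\em matched} if $u^k$ and $v^k$ belong to the same cell for every $k<m$. The true solution gives a matched relaxed solution, whatever the marks are.

Matched relaxed solutions correspond to paths in the following graph. Layers $1,\dots,m-1$ consist of their cells, while layers $0$ and $m$ have one node each. Cell $Z$ of layer $k-1$ is joined to cell $Z'$ of layer $k$ if there are $a^k,x^k,f^k$ for which $(x^k,s^k)$ is complementary and
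\begin{equation}
\label{arc}
(a^k,C_{k-1}x^k)\in Z,\qquad (x^k,f^k)\in Z'.
\end{equation}
For $k=1$ the first condition is omitted, and for $k=m$ the second one is replaced by $f^m=0$. Different arcs of a path share no unknowns, so any choice of witnesses along a path from layer $0$ to layer $m$ is a matched relaxed solution. It remains to choose the tests.

\subsection{Extremal Index Sets}
\label{extremal}
We first single out linearly many index sets which can stand in for all others. For $i\in J_k$ and $S\subseteq\{1,\dots,2k-2\}$, consider the Schur complement
\begin{equation}
\rho(S,i)\triangleq\frac{\det M[S\cup\{i\}]}{\det M[S]} .
\end{equation}
If $\xi$ is supported on $S\cup\{i\}$ and $M\xi$ vanishes on $S$, then $(M\xi)_i=\rho(S,i)\,\xi_i$.

We define families $\cB_k$ of subsets of $\{1,\dots,2k\}$, starting with $\cB_0\triangleq\{\emptyset\}$. For $i\in J_k$, let $S_i$ be a member of $\cB_{k-1}$ which minimizes $\rho(\cdot,i)$, and let $\rho_i\triangleq\rho(S_i,i)$. Then, put
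\begin{equation}
\label{families}
\cB_k\triangleq\{\emptyset\}\,\cup\,\{\,S_i\cup\{i\}: i\in J_k\,\}\,\cup\,\{\,S\cup J_k: S\in\cB_{k-1}\,\}.
\end{equation}
We have $|\cB_k|\le 3k+1$, and the families can be computed in polynomial time. We write $M_k$ for the leading principal submatrix of order $2k$.

\begin{lemma}
\label{pivot}
Let $i\in J_k$.
\begin{enumerate}[(I)]
\item We have $\rho(S,i)\ge\rho_i$ for every $S\subseteq\{1,\dots,2k-2\}$.
\item Suppose that $\xi\in\R^{2k}$ vanishes at the other index of $J_k$, and that $\xi_l(M_k\xi)_l\le0$ for all $l\le 2k-2$. Then $\xi_i(M_k\xi)_i\ge\rho_i\,\xi_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part I: We use induction on $k$. The full set $\{1,\dots,2k-2\}$ belongs to $\cB_{k-1}$, which also settles the case $k=1$. For any other $S$, let $j\le k-1$ be the largest index with $J_j\not\subseteq S$. Put $S'\triangleq S\cap\{1,\dots,2j-2\}$ and $R\triangleq J_{j+1}\cup\dots\cup J_{k-1}$; either set may be empty. Note that $R\in\cB_{k-1}$, and that $M$ has no nonzero entries between $S'$ and the blocks after $J_j$.

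If $S\cap J_j=\emptyset$, both determinants factorize and $\rho(S,i)=\rho(R,i)\ge\rho_i$.

Otherwise, $S\cap J_j=\{l\}$ for some $l$. Let $X$ be a set of indices after $J_j$. Eliminating $S'$ from $M[S'\cup\{l\}\cup X]$ leaves the matrix $M[\{l\}\cup X]$, with its diagonal entry at $l$ replaced by $\rho(S',l)$. The same holds for $S_l$ in place of $S'$. As the determinant is affine in this entry,
\begin{equation}
\frac{\det M[S'\cup\{l\}\cup X]}{\det M[S']}=\alpha\,\det M[S_l\cup\{l\}\cup X]+\beta\,\det M[X],
\end{equation}
where $\alpha\triangleq1/\det M[S_l]>0$, and $\beta\triangleq\rho(S',l)-\rho_l\ge0$ by induction. Let $R'\triangleq S_l\cup\{l\}\cup R$, which belongs to $\cB_{k-1}$. Taking $X=R\cup\{i\}$ and $X=R$, we obtain
\begin{equation}
\rho(S,i)=\frac{\alpha\det M[R'\cup\{i\}]+\beta\det M[R\cup\{i\}]}{\alpha\det M[R']+\beta\det M[R]}\,.
\end{equation}
This is a weighted average of $\rho(R',i)$ and $\rho(R,i)$, so it is at least $\rho_i$.

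Part II: Let $S\triangleq\{l\le 2k-2:\xi_l\ne0\}$. Let $\Delta$ be diagonal, with entries $d_l\triangleq-(M_k\xi)_l/\xi_l\ge0$ on $S$ and zeros elsewhere. Then $(M_k+\Delta)\xi$ vanishes on $S$, hence
\begin{equation}
(M_k\xi)_i=\frac{\det\,(M_k+\Delta)[S\cup\{i\}]}{\det\,(M_k+\Delta)[S]}\;\xi_i .
\end{equation}
Since $d_i=0$, expansion (\ref{expansion}) shows that the fraction is a weighted average of the numbers $\rho(X,i)$ with $X\subseteq S$. By Part I, it is at least $\rho_i$.
\end{proof}

\subsection{Constructing the Tests}
\label{tests}
With a pair $(\xi,f)\in\R^{2k}\times\R^2$ we associate the vector
\begin{equation}
\sigma\triangleq M_k\,\xi+(0,\dots,0,f)\in\R^{2k}.
\end{equation}
The pair is {\em admissible} if $\xi_l\sigma_l\le0$ for all $l\le2k$, and its {\em trace} is the point $(\xi^k,f)\in\R^4$. Let $\cK_k$ be the cone formed by the traces of all admissible pairs. In view of (\ref{opposite}), it records how two solutions of the first $k$ blocks can differ, as seen from the rest of the system. This cone is not convex, and its definition involves exponentially many sign patterns. Nevertheless, we will show that $O(k^2)$ hyperplanes cover its boundary.

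For $S\in\cB_k$ and $I\subseteq\{1,\dots,2k\}$, let $V(S,I)$ be the linear space of pairs for which $\xi$ is supported on $S$ and $\sigma$ vanishes on $S\setminus I$. Let $W(S,I)\subseteq\R^4$ be the space of their traces. Since $M[S]$ is nonsingular, the two entries of $f$ and the numbers $\sigma_l$ with $l\in S\cap I$ are free coordinates on $V(S,I)$. Consequently,
\begin{equation}
\label{dims}
\dim W(S,\emptyset)=2,\qquad \dim W(S,\{i\})\le3,
\end{equation}
each $W(S,\{i\})$ contains $W(S,\emptyset)$, and $W(S,I)$ is the sum of the spaces $W(S,\{i\})$ with $i\in I$ whenever $I\neq\emptyset$.

For every $S\in\cB_k$ and $i\le2k$, choose a nonzero linear form which vanishes on $W(S,\{i\})$. The set $\Phi_k$ consists of these forms and the four coordinate functions of $\R^4$. Thus, $|\Phi_k|\le 2k(3k+1)+4$. The space $W(S,\{i\})$ is spanned by at most three integer vectors whose entries are zero or, up to sign, minors of $M$. We can therefore compute the forms in polynomial time, with integer coefficients of absolute value at most $6U^3$.

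\begin{lemma}
\label{boundary}
Every boundary point of $\cK_k$ lies in $W(S,\{i\})$ for some $S\in\cB_k$ and $i\le 2k$.
\end{lemma}

\begin{proof}
The cone $\cK_k$ is a finite union of projections of polyhedral cones, so it is closed. Thus, a boundary point $p$ is the trace of an admissible pair $(\xi,f)$. We first show that the pair can be chosen so that, for some $S\in\cB_k$,
\begin{equation}
\label{normal}
\xi \mbox{ is supported on } S,\qquad \sigma_l=0 \,\mbox{ or }\, \xi_l\sigma_l<0 \,\mbox{ for each } l\in S.
\end{equation}
For an admissible pair, the second condition is automatic wherever $\xi_l\neq0$. In particular, if $\xi$ has no zero entry, we take $S=\{1,\dots,2k\}$.

Otherwise, let $J_j$ be the last block in which $\xi$ has a zero entry, and let $R\triangleq J_{j+1}\cup\dots\cup J_k$. We will only change the first $2j-2$ entries of $\xi$. This affects neither the trace nor the entries of $\sigma$ on $R$.

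If $\xi^j=0$, we set these entries to zero, and (\ref{normal}) holds with $S=R$.

If $\xi^j$ has exactly one nonzero entry, $\xi_l$, we replace the first $2j-2$ entries by the unique vector supported on $S_l$ for which $\sigma$ vanishes on $S_l$. The number $\sigma_l$ is the sum of two terms: the $l$-th entry of $M_j(\xi^1,\dots,\xi^j)$, and a term coming from $\xi^{j+1}$ (from $f$, if $j=k$) which does not change. Before the replacement, $\xi_l$ times the first term was at least $\rho_l\xi_l^2$, by Lemma \ref{pivot}(II). After the replacement, it equals $\rho_l\xi_l^2$. Hence, $\xi_l\sigma_l\le0$ remains true, and (\ref{normal}) holds with $S=S_l\cup\{l\}\cup R$. In all three cases $S\in\cB_k$, by (\ref{families}).

Now, let $I\triangleq\{l\in S:\sigma_l\ne0\}$. Our pair belongs to $V(S,I)$. All sufficiently close pairs of $V(S,I)$ are admissible, since the products $\xi_l\sigma_l$ remain negative on $I$ and are identically zero outside $I$. If $W(S,I)$ were the whole of $\R^4$, the trace map on $V(S,I)$ would be open, and $p$ would be an interior point of $\cK_k$. Therefore, $\dim W(S,I)\le3$. By (\ref{dims}) and the remarks after it, $W(S,I)$ equals either $W(S,\emptyset)$ or one of the spaces $W(S,\{i\})$. In both cases $p$ lies in some $W(S,\{i\})$.
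\end{proof}

The points to which we apply the tests may lie on the hyperplanes themselves. The next lemma covers these degenerate positions, as well.

\begin{lemma}
\label{signs}
If $p\in\cK_k$ and $\sgn\varphi(p')=\sgn\varphi(p)$ for all $\varphi\in\Phi_k$, where signs take values in $\{-1,0,1\}$, then $p'\in\cK_k$.
\end{lemma}

\begin{proof}
We first show that $p$ is a limit of interior points of $\cK_k$. Let $(\xi,f)$ be an admissible pair with trace $p$, let $S\triangleq\{l\le 2k-2:\xi_l\ne0\}$, and let $d_l\triangleq-\sigma_l/\xi_l\ge0$ for $l\in S$. By (\ref{expansion}), for every $\eta\in\R^2$ there is a unique vector $\xi(\eta)$, supported on $S\cup J_k$ and having last block $\eta$, such that
\begin{equation}
(M_k\,\xi(\eta))_l=-d_l\,\xi_l(\eta)\qquad\mbox{for all } l\in S .
\end{equation}
It depends linearly on $\eta$, it satisfies the first $2k-2$ admissibility conditions, and $\xi(\xi^k)=\xi$. Write the last block of $M_k\,\xi(\eta)$ as $T\eta$. The set
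\begin{equation}
\{\,(\eta,g)\in\R^4:\ \eta_r\,(T\eta+g)_r\le0\ \mbox{ for } r=1,2\,\}
\end{equation}
contains $p$ and is contained in $\cK_k$. In the coordinates $(\eta,T\eta+g)$ it is a union of four closed orthants, so it is the closure of its interior.

The kernels of the tests cut $\R^4$ into finitely many open convex chambers, whose union is dense. By the above, $p$ lies in the closure of a chamber $\Gamma$ which meets $\cK_k$. The chamber is connected and, by Lemma \ref{boundary}, it avoids the boundary of $\cK_k$. Hence, $\Gamma$ and its closure are contained in $\cK_k$. This closure is defined by weak sign conditions on the tests, so it also contains $p'$.
\end{proof}

We can now state what the construction of Sections \ref{refined}--\ref{tests} achieves.

\begin{lemma}
\label{exact}
If a relaxed solution satisfies
\begin{equation}
\label{agree}
\sgn\varphi(u^k-h^k)=\sgn\varphi(v^k-h^k)
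\end{equation}
for all $k<m$ and $\varphi\in\Phi_k$, then $(x^1,\dots,x^m)=\bar x$.
\end{lemma}

\begin{proof}
For $k=1,\dots,m$ we construct an admissible pair $\pi_k\in\R^{2k}\times\R^2$ with trace $u^k-h^k$. We take $\pi_1\triangleq u^1-h^1$. Its associated vector is $s^1-\bar s^1$, so it is admissible by (\ref{opposite}).

Suppose that we have $\pi_k$ with $k<m$. Then $u^k-h^k\in\cK_k$, and Lemma \ref{signs} gives $v^k-h^k\in\cK_k$. Thus, there is an admissible pair $(\xi,f)$ with
\begin{equation}
\label{link}
\xi^k=a^{k+1}-\bar x^k,\qquad f=C_k(x^{k+1}-\bar x^{k+1}).
\end{equation}
We obtain $\pi_{k+1}$ by appending the block $x^{k+1}-\bar x^{k+1}$ to $\xi$ and replacing $f$ by the last two entries of $u^{k+1}-h^{k+1}$. The first $2k$ entries of the associated vector do not change, because the appended block contributes exactly $f$ to block $k$. By (\ref{blocks}) and (\ref{local}), its new block is $s^{k+1}-\bar s^{k+1}$. Hence, $\pi_{k+1}$ is admissible, again by (\ref{opposite}).

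We now go backwards. The second component of $\pi_m$ is zero. Whenever the second component of $\pi_k$ is zero, (P1) applied to $M_k$ shows that $\pi_k=0$. This gives $x^k=\bar x^k$ and, if $k\ge2$, also $a^k=\bar x^{k-1}$, by (\ref{link}). Therefore, $v^{k-1}=h^{k-1}$. Since the coordinate functions are tests, (\ref{agree}) yields $u^{k-1}=h^{k-1}$, so the second component of $\pi_{k-1}$ is zero, too. By induction, $x^k=\bar x^k$ for all $k$.
\end{proof}

\section{Interval Reweighting}
We now combine the refined formulation with the game of Section \ref{game}. The hidden numbers are the values $\varphi(h^k)$ for $k<m$ and $\varphi\in\Phi_k$, so there are $N=O(n^3)$ of them. The entries of $h^k$ have a common denominator at most $U$ and numerators of absolute value at most $2KU\le U^2$. Hence, all hidden numbers belong to $Q_H$ with $H\triangleq24\,U^5$. We call the resulting method the {\em Interval Reweighting} algorithm.

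\begin{center}
\small
\begin{tabular}{|rl|}
\multicolumn{2}{c}{\textsc{The Interval Reweighting Algorithm}}\\[1mm]
\hline
\multicolumn{2}{|l|}{{\em Input:} A block tridiagonal P-matrix $M$ with $2\times2$ blocks and a vector $q$.}\\
\hline\hline
1. & Compute the families $\cB_k$ and the tests $\Phi_k$.\\
2. & Give each test a weight function equal to one.\\
3. & {\em Repeat}\\
4. & \quad Choose the marks of each test as in Lemma \ref{search}.\\
5. & \quad Find a matched relaxed solution, and let $x:=(x^1,\dots,x^m)$.\\
6. & \quad If $(x,Mx+q)$ is complementary, then stop.\\
7. & \quad For each $k<m$ and $\varphi\in\Phi_k$, name the gap containing $\varphi(u^k)$, if any.\\
8. & \quad Double the weights in the named gaps as in Lemma \ref{search}.\\
\hline\hline
\multicolumn{2}{|l|}{{\em Output:} $x$, the solution of $\mathrm{LCP}(M,q)$.}\\
\hline
\end{tabular}
\end{center}

\begin{theorem}
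\label{main}
\textsc{Interval Reweighting} has the following two properties.
\begin{enumerate}[(I)]
\item It stops with the solution after $O(n^3\log U)$ rounds.
\item Each round takes time polynomial in $L$.
\end{enumerate}
Consequently, the \textsc{Pentadiagonal P-LCP}, and more generally the LCP with a block tridiagonal P-matrix with blocks of order two, can be solved in deterministic polynomial time.
\end{theorem}

\begin{proof}
Part I: Step 5 can always be carried out, since the true solution gives a matched relaxed solution. Consider a round in which the algorithm does not stop. Then $x\ne\bar x$, so by Lemma \ref{exact} condition (\ref{agree}) fails for some $k$ and $\varphi\in\Phi_k$. This means that $\varphi(u^k)\ne\varphi(v^k)$, and that the hidden number $\varphi(h^k)$ lies in the closed interval between these two values. The relaxed solution is matched and the two values cannot be the same mark, so they lie in the same gap. This gap contains $\varphi(h^k)$ and is named in Step 7. Hence, every unsuccessful round gives a legal answer. By Lemma \ref{search}, there are at most $6N\ln(4H^3+1)=O(n^3\log U)$ such rounds.

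Part II: Steps 4 and 8 are covered by Lemma \ref{search}, and Steps 6 and 7 are direct computations. For Step 5, note that the cells of layer $k$ are the faces of an arrangement of at most $4N|\Phi_k|=O(n^5)$ hyperplanes in $\R^4$. An arrangement of $\nu$ hyperplanes in $\R^4$ has $O(\nu^4)$ faces \cite{Edelsbrunner}, so there are polynomially many cells. We list them by inserting the hyperplanes one at a time and checking which of the three parts of each current face are nonempty.

To test an arc, we try the four ways of deciding which member of each of the two complementary pairs of entries of $(x^k,s^k)$ is zero. Together with (\ref{arc}), each choice gives a system of weak and strict linear inequalities in six unknowns. A system with a fixed number of unknowns can be decided, and a rational solution found, in polynomial time, e.g., by Fourier--Motzkin elimination \cite{Schrijver}. The coefficients have polynomial length, by our bounds on the tests and the marks. A graph search then provides the path.
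\end{proof}

The degree of the resulting polynomial is high, and we have made no attempt to lower it.

\section{Complementarity with Wider Bands}
Lemmas \ref{pivot} and \ref{boundary} use the fact that a zero in a block leaves only one variable through which the earlier blocks can act. With larger blocks, the earlier blocks can no longer be summarized by a single number $\rho_i$. In this section we give a slower algorithm which applies to all the matrices in the question of G\"artner and Sprecher. It uses nested binary search, a known technique for contraction maps \cite{FGMS} and for stochastic games of bounded treewidth \cite{CMSS}.

\begin{theorem}
\label{quasi}
An LCP whose matrix is a P-matrix of right half-bandwidth $t\ge1$ can be solved in time $L^{O(t\log n)}$.
\end{theorem}

\begin{proof}
We may assume that $t\le n$. We solve subproblems $\mathrm{LCP}(M[S],r)$. Since solutions scale with the right-hand side, we clear denominators before each call, so that $r$ is integral. Let $B\ge1$ bound its entries.

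First, we show how to remove one index $i\in S$. For $\theta\ge0$, fix $x_i=\theta$, solve the resulting LCP on $S\setminus\{i\}$, and let $g(\theta)$ be the $i$-th entry of $M[S]x+r$. Let $\xi$ be the difference of the vectors obtained for $\theta'$ and for $\theta<\theta'$. By (\ref{opposite}), we have $\xi_l(M[S]\xi)_l\le0$ for all $l\ne i$, so (P1) forces $g(\theta')>g(\theta)$. If $g(0)\ge0$, the vector obtained for $\theta=0$ is the solution. Otherwise, the $i$-th entry of the solution is the unique root of $g$. By Cramer's rule, this root is at most $nUB$ and has denominator at most $U$. Dyadic bisection down to length less than $1/U^2$, followed by continued fractions, finds it exactly. Thus, we need $O(\log(UB))$ calls on $S\setminus\{i\}$, and in each of them the bound $B$ is replaced by $B\,U^{O(1)}$.

Now, let $S$ be an interval of indices. If $|S|\le t$, we remove all of its indices in this way. Otherwise, we remove $t$ consecutive indices from its middle, which leaves intervals $S_1$ and $S_2$, in this order, of size at most $|S|/2$ each. The rows of $S_1$ have no nonzero entries in the columns of $S_2$. Hence, we can solve the problem on $S_1$, substitute the result, and then solve the problem on $S_2$. The substitution also multiplies $B$ by at most $U^{O(1)}$.

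Along a branch of the recursion there are $O(t\log n)$ removals and substitutions, so all numbers have $L^{O(1)}$ bits and each removal makes $L^{O(1)}$ calls. The time needed for an interval of size $\ell$ therefore satisfies $\tau(\ell)\le L^{O(t)}\,(\tau(\lfloor\ell/2\rfloor)+1)$, which gives $\tau(n)=L^{O(t\log n)}$.
\end{proof}

\section{Conclusions}
The linear complementarity problem with a P-matrix always has a unique solution, yet few restrictions on the zero pattern are known to make this solution easy to find. We considered band matrices, for which polynomial time solvability was known in the tridiagonal and Hessenberg cases \cite{GS}.

Our main result is a deterministic {\em polynomial time} algorithm for all pentadiagonal P-matrices, and for block tridiagonal P-matrices with blocks of order two. The proof rests on the fact that the possible differences between solutions of a leading subsystem form a cone whose boundary lies in quadratically many explicit hyperplanes. A relaxed solution that respects these hyperplanes is exact, and reweighting finds one without knowing where the solution is.

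For arbitrary fixed bandwidth, we obtained a polynomial algorithm under a robustness assumption, and for arbitrary fixed right bandwidth a quasi-polynomial algorithm without it. Whether unconditional polynomial time is possible for bandwidth seven, or for right half-bandwidth two, remains open.

\end{document}
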